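\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\\*}

\title{Model reduction for coupled wave equations\\
by freezing the carrier density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the coupled wave model of a semiconductor laser, a linear hyperbolic
system for the light interacts with slow ordinary differential equations for
the carriers. A theorem of Sieber reduces this model, near the lasing
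threshold, to a smooth attracting invariant manifold of finite dimension. We
give a short proof that uses no invariant manifold theory. The manifold is
written as an integral over the semigroup of the optical field, with the
carrier density frozen at the base point. In the resulting fixed point problem
the unknown occurs only multiplied by the small parameter, so that rough
bounds give existence and smoothness together. Attraction follows by freezing
the density once more.

\medskip\noindent
\emph{Key words:} semiconductor laser, slow-fast system, invariant manifold,
frozen coefficients
\end{abstract}

\section{Introduction}

The light in a multi-section semiconductor laser evolves much faster than the
carriers that amplify it. Near threshold only a few optical modes are weakly
damped, and their interaction with the carriers produces effects such as
self-pulsations and excitability \cite{WBRH}. These effects are commonly
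analyzed in mode approximations, which are small systems of ordinary
differential equations (ODEs) \cite{SRS}. The underlying partial differential
equation (PDE) has the form
\begin{equation}\label{sys}
  \dot E=H(n)E,\qquad \dot n=\eps F(n,E),
\end{equation}
with an infinite-dimensional field $E$, carrier densities $n\in\R^m$, and a
small parameter $\eps$.

Sieber \cite{S} justified the mode approximations by showing that \eqref{sys}
has a finite-dimensional attracting invariant manifold. For ODEs of this form
Turaev \cite{T} had obtained such a result from Fenichel's theorem \cite{F},
and a related laser model is treated in \cite{LRR}. The proof in \cite{S}
modifies the PDE and adds a variable so that the unperturbed manifold becomes
a sphere. It then verifies normal hyperbolicity and invokes the persistence
and foliation theorems of Bates, Lu and Zeng \cite{BLZ98,BLZ99,BLZ00}. The
other established route to slow manifolds is the Lyapunov--Perron method; see
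\cite[Ch.~9]{H}, \cite{Sa} and, for a recent treatment of manifolds of
equilibria with bounded generators, \cite{DAB}. It works with the
non-autonomous evolution operator along each slow trajectory, and has to
control the dependence of this operator on the trajectory.

We prove Sieber's theorem from basic semigroup theory alone, in three steps.
First, we solve the invariance equation by an integral that contains only the
autonomous semigroup generated by $H(n)$ at the base point. Second, an
explicit formula extracts the field amplitude as a factor of the graph. Third,
one integral inequality gives attraction. The PDE is never modified. We need
no compactification, no non-autonomous evolution operator, no fiber
contraction and no stable foliation.

Several ingredients are classical. Our integral is a frozen version of the
Lyapunov--Perron integral, and we correct the error of freezing as in Levi's
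parametrix method. The attraction estimate is the freezing method of stability
theory \cite{V}. Obtaining smoothness from uniform convergence and a bound on
one more derivative is a device found in \cite{La,H}. The asymptotic phase is
found by the usual backward limit, and the energy functional of
Section~\ref{sec:flow} is that of \cite{S}. The contribution of this note is
the fixed point problem \eqref{fg}--\eqref{fix}, which we have not seen
elsewhere, and the economy that results from it.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:over} explains
the idea. Sections~\ref{sec:flow} and~\ref{sec:lin} contain three elementary
lemmas. The theorem is stated and proved in Section~\ref{sec:im}, and
Section~\ref{sec:out} discusses its use and scope.

\section{The coupled wave model}\label{sec:model}

The laser occupies an interval $[0,L]$, divided into sections $S_1,\dots,S_m$
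of lengths $l_1,\dots,l_m$. The optical amplitude $\psi(t,z)\in\C^2$, the
polarization $p(t,z)\in\C^2$ and the densities $n_j(t)$ satisfy \cite{BRSW,S}
\begin{align*}
  \partial_t\psi&=\begin{bmatrix}-\partial_z&-i\kappa\\-i\kappa&\partial_z\end{bmatrix}\psi
   +\bigl[(1+i\alpha_H)G(n)-d\bigr]\psi+\rho(n)[p-\psi],\\
  \partial_tp&=[i\Omega_r(n)-\Gamma(n)]p+\Gamma(n)\psi,\\
  \dot n_j&=\eps\Bigl[I_j-\frac{n_j}{\tau_j}-\frac1{l_j}\int_{S_j}
   \bigl((G(n)-\rho(n))|\psi|^2+\rho(n)\re\psi^*p\bigr)\,dz\Bigr],
\end{align*}
with $\psi_1(t,0)=r_0\psi_2(t,0)$ and $\psi_2(t,L)=r_L\psi_1(t,L)$, where
$|r_0|,|r_L|<1$. The factor $\eps$ has been taken out of $I_j$ and
$\tau_j^{-1}$. All coefficients are constant in $z$ on each $S_j$, and all
except $d$ are real. The functions $G,\rho,\Omega_r,\Gamma$ depend smoothly on
$n_j$ in $S_j$. Moreover $\re d>0$, and $\Gamma>1$ is bounded.

Put $E=(\psi,p)\in X=L^2([0,L];\C^4)$, and let $U\subset\R^m$ be an open set
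of admissible densities. Transport with reflection at the facets is a $C_0$
semigroup on $X$, and the remaining terms are bounded. Since $F$ is quadratic
in $E$, the model is a system \eqref{sys} with the following property.
\begin{itemize}
\item[(H1)] $H(n)=A+J(n)$, where $A$ generates a $C_0$ semigroup on the
  complex Banach space $X$ and $J:U\to\cL(X)$ is smooth. The map
  $F:U\times X\to\R^m$ is smooth over the reals and satisfies
  $F(n,e^{i\varphi}E)=F(n,E)$. It is bounded, as is each of its derivatives,
  for $n$ in a compact set and $E$ in a bounded set.
\end{itemize}

\section{Informal overview}\label{sec:over}

This section only motivates the proof. Let $B(n)$ be a basis of the weakly
damped modes, and let $P_s(n)$ project onto the strongly damped ones. We look
for the manifold as a graph $E=B(n)x+\eps w(x,n)$ with $x\in\C^q$. If $\Phi_t$
is the flow on the graph, invariance amounts to an equation of the form
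$\dot w=H(n)w+(\text{forcing})$ along $\Phi_t$. We try
\[
  w(x,n)=\int_0^\infty e^{tH(n)}P_s(n)\,g\bigl(\Phi_{-t}(x,n)\bigr)\,dt .
\]
If $n$ were constant along the flow, this would solve $\dot w=H(n)w+P_sg$.
Since $n$ moves, there is one more term, namely $\dot n=O(\eps)$ times the same
integral with the kernel differentiated in $n$. We treat that second integral
as a second unknown $w_1$ and subtract the extra term from $g$.

Both $g$ and $\Phi$ then depend on $(w,w_1)$ only through $(\eps w,\eps w_1)$.
It is therefore enough to know that the integrals are \emph{bounded} in
$C^{k+1}$; the size of the bound is irrelevant. They are bounded because the
kernel decays faster than the derivatives of $\Phi_{-t}$ grow.

\section{The semiflow and its energy balance}\label{sec:flow}

Under (H1), system \eqref{sys} has unique local mild solutions
$S(t;(E,n))$. They depend continuously on their initial values, and they are
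classical if $E\in D(A)$ \cite[Section~6.1]{P}. Let $T(n;t)$ be the semigroup
generated by $H(n)$ for fixed $n$. Bounded terms can be moved freely between
the generator and the forcing. Thus a mild solution of
$\dot v=H(n(t))v+h(t)$ satisfies, for every fixed $n_*\in U$,
\begin{equation}\label{voc}
  v(t)=T(n_*;t)v(0)+\int_0^tT(n_*;t-s)
  \bigl\{[J(n(s))-J(n_*)]v(s)+h(s)\bigr\}\,ds .
\end{equation}
The next lemma is the only place where the specific form of the laser
equations matters.

\begin{lem}[Return to a fixed ball]\label{lem:energy}
For each compact $N\subset U$ there is a constant $b_0$ with the following
property. If $\eps>0$, $t_0\ge\|E(0)\|^2+1/\eps$, and a solution of the
coupled wave model has $n(t)\in N$ on $[0,t_0]$, then $\|E(t)\|\le b_0$ for
some $t\in[0,t_0]$.
\end{lem}

\begin{proof}
Let $d_*=\min\re d>0$ and $\Gamma^*=\sup\Gamma$. For classical solutions,
integration by parts gives
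\[
  \frac d{dt}\Bigl[\frac{\|\psi\|^2}2+\frac1\eps\sum_jl_jn_j\Bigr]
  \le\sum_jl_j\Bigl(I_j-\frac{n_j}{\tau_j}\Bigr)-d_*\|\psi\|^2,
  \qquad
  \frac d{dt}\|p\|^2\le\Gamma^*\|\psi\|^2-\|p\|^2 .
\]
Indeed, the boundary terms are non-positive and the terms with $G$ and $\rho$
cancel. The integrated inequalities extend to mild solutions by density. They
yield $\int_0^{t_0}\|E\|^2dt\le C(\|E(0)\|^2+1/\eps+t_0)\le2Ct_0$, with $C$
independent of $\eps$ and of the solution. Take $b_0^2=2C$.
\end{proof}

\section{Growth estimates for the linear part and for backward flows}
\label{sec:lin}

The reduction theorem concerns a set $U$ of densities on which the spectrum
splits. The setting, which is that of \cite[Section~6]{S} with $U=U_\delta$,
is the following, for given $0<\delta<\xi$.
\begin{itemize}
\item[(H2)] There are projections $P_c(n)$ of rank $q$ that commute with
  $T(n;t)$, and bases $B(n):\C^q\to X_c(n)=P_c(n)X$, both smooth in $n\in U$.
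  The eigenvalues of $H(n)$ in $X_c(n)$ have real parts greater than
  $-\delta$. With $P_s=I-P_c$, the operators $K(n;t)=T(n;t)P_s(n)$ decay, for
  each $n\in U$, at some exponential rate greater than $\xi$.
\end{itemize}
For example, (H2) holds for any $\delta$ near a critical density, that is, one
with finitely many modes on the imaginary axis and a gap larger than $\xi$.
There $P_c(n)$ is the Riesz projection of $T(n;1)$ for the spectrum outside
the circle of radius $e^{-\xi}$.

We write
\[
  \tilde P_c(n)=B(n)^{-1}P_c(n),\qquad H_c(n)=\tilde P_c(n)H(n)B(n),\qquad
  \cR(E,n)=(\tilde P_c(n)E,n).
\]
The space $X_c(n)$ lies in $D(A)$, being finite-dimensional and invariant. The
matrix $H_c$ is smooth in $n$, since
$(\lambda-H_c)^{-1}=\tilde P_c(\lambda-H)^{-1}B$ for large $\lambda$. Square
brackets after a derivative indicate its direction. Along any mild solution of
\eqref{sys}, the amplitude $x=\tilde P_c(n)E$ is $C^1$ and
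\begin{equation}\label{proj}
  \dot x=H_c(n)x+\eps\,\partial_n\tilde P_c(n)[F(n,E)]\,E .
\end{equation}
Indeed, \eqref{voc} gives $E(t+s)=T(n(t);s)E(t)+o(s)$ as $s\searrow0$, and
$\tilde P_cT(n;s)=e^{sH_c}\tilde P_c$. So \eqref{proj} holds for the right
derivative, which is therefore continuous.

\begin{lem}[Frozen semigroup]\label{lem:K}
Let $N\subset U$ be compact. There are $\xi'>\xi$ and constants $C_j\ge1$ such
that
\begin{equation}\label{Kdecay}
  \|\partial_n^jK(n;t)\|\le C_je^{-\xi't}\qquad(n\in N,\ t\ge0,\ j\ge0).
\end{equation}
If $\gamma:[0,\infty)\to X$ is $C^1$ with $\gamma$ and $\dot\gamma$ bounded,
then $w=\int_0^\infty K(n;t)\gamma(t)\,dt$ lies in $D(A)$ and
\begin{equation}\label{parts}
  -\int_0^\infty K(n;t)\dot\gamma(t)\,dt=H(n)w+P_s(n)\gamma(0).
\end{equation}
\end{lem}

\begin{proof}
The Dyson--Phillips series \cite[Section~3.1]{P} expresses $e^{t(A+J)}$ as an
entire power series in $J\in\cL(X)$, uniformly for bounded $t$. Hence $T$ and
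$K$ are smooth in $n$ in the operator norm. Their derivatives are strongly
continuous and locally bounded in $(n,t)$.

Given $n_0$, choose $\xi_1>\xi$ and $\tau>0$ such that
$\|K(n;\tau)\|<e^{-\xi_1\tau}$ for $n=n_0$, and hence for $n$ near $n_0$. For
$t=\ell\tau+s$ with $0\le s<\tau$ we have $K(n;t)=K(n;\tau)^\ell K(n;s)$. A
derivative of order $j$ of this product has $(\ell+1)^j$ terms, each with at
most $j$ differentiated factors. It is thus $O((\ell+1)^je^{-\xi_1\ell\tau})$.
A finite cover of $N$ gives \eqref{Kdecay}.

For \eqref{parts}, differentiate
$T(n;s)w=\int_s^\infty K(n;t)\gamma(t-s)\,dt$ at $s=0$.
\end{proof}

Let $\cY$ be a Euclidean space. For maps defined on $\cY$, let $\|\cdot\|_j$
denote the sum of the supremum norms of the derivatives of orders $0,\dots,j$.

\begin{lem}[Backward flow]\label{lem:flow}
Let $j\ge1$ and $\eta>0$. Let $f$ be a $C^j$ vector field on $\cY$ with
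$\|f\|_j\le c$ and
\begin{equation}\label{mono}
  \langle Df(y)\zeta,\zeta\rangle\ge-\eta|\zeta|^2\qquad(y,\zeta\in\cY).
\end{equation}
Then its flow satisfies, for $t\ge0$ and any $C^j$ map $g$ into a Banach
space,
\[
  \|D\Phi_{-t}\|_0\le e^{\eta t},\qquad
  \|g\circ\Phi_{-t}\|_j\le Ce^{j\eta t}\|g\|_j,\qquad
  \|\Phi_{-t}-\tilde\Phi_{-t}\|_0\le\eta^{-1}e^{\eta t}\|f-\tilde f\|_0 .
\]
Here $C$ depends only on $c,j,\eta$, and $\tilde\Phi$ is the flow of any
bounded Lipschitz field $\tilde f$.
\end{lem}

\begin{proof}
If $\dot\zeta=-\Lambda(t)\zeta+h(t)$ and the matrices $\Lambda(t)$ satisfy
\eqref{mono}, then
\[
  |\zeta(t)|\le e^{\eta t}|\zeta(0)|+\int_0^te^{\eta(t-s)}|h(s)|\,ds .
\]
This applies to $D\Phi_{-t}$ with $h=0$. It applies to $D^\ell\Phi_{-t}$,
$\ell\ge2$, with $\zeta(0)=0$ and with $h$ a sum of bounded multilinear
expressions in lower derivatives of total order $\ell$. By induction,
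$\|D^\ell\Phi_{-t}\|_0\le Ce^{\ell\eta t}$, and the chain rule gives the second
bound. For the third, take $\zeta=\Phi_{-t}(y)-\tilde\Phi_{-t}(y)$, let
$\Lambda$ be the mean of $Df$ over the segment between these two points, and
note that $|h|\le\|f-\tilde f\|_0$.
\end{proof}

\section{Construction and properties of the invariant manifold}\label{sec:im}

\begin{thm}[Model reduction]\label{thm}
Let the coupled wave model satisfy \textup{(H2)}, let $k\ge1$ be an integer
with $(k+1)\delta<\xi$, and let $\cN\subset\C^q\times U$ be compact. There are
$\eps_0>0$, a neighborhood $O$ of $\cN$ and a $C^{k-1}$ map
$\nu:O\times(-\eps_0,\eps_0)\to\cL(\C^q;X)$ such that, with
\[
  E_X(E_c,n,\eps)=[B(n)+\eps\nu(E_c,n,\eps)]E_c,\qquad
  \cC=\{(E_X(E_c,n,\eps),n):(E_c,n)\in\cN\},
\]
the following holds for all $\eps\in[0,\eps_0)$.
\begin{enumerate}
\item[(i)] \emph{(Invariance)} If $(E,n)\in\cC$ and
  $S([0,t];(E,n))\subset\cR^{-1}\cN$, then $S([0,t];(E,n))\subset\cC$.
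\item[(ii)] \emph{(Smoothness and symmetry)} The map $E_X$ is $C^k$ in all
  arguments and $P_c(n)\nu=0$. In particular, $\cC$ is the part over $\cN$ of
  a $C^k$ manifold. The values of $\nu$ are complex-linear, and
  $\nu(e^{i\varphi}E_c,n,\eps)=\nu(E_c,n,\eps)$.
\item[(iii)] \emph{(Attraction)} Let $\Upsilon\subset\cR^{-1}\cN$ be bounded,
  with $\cR\Upsilon$ at positive distance from $\partial\cN$. There are $M$
  and $t_c\ge0$, independent of $\eps$, such that for each $(E,n)\in\Upsilon$
  some $(E_c,n_c)\in\cN$ satisfies
  \[
    \|S(t+t_c;(E,n))-S(t;(E_X(E_c,n_c,\eps),n_c))\|\le Me^{-\xi t}
  \]
  for all $t\ge0$ with $S([0,t+t_c];(E,n))\subset\Upsilon$.
\item[(iv)] \emph{(Flow)} The vectors $\nu E_c$ lie in $D(H(n))$. Solutions in
  $\cC$ are classical and obey the rotationally symmetric system
  \begin{equation}\label{red}
    \dot E_c=[H_c(n)+\eps a_1+\eps^2a_2\nu]E_c,\qquad \dot n=\eps F(n,E_X),
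  \end{equation}
  where $a_1=-\tilde P_c\,\partial_nB[F(n,E_X)]$ and
  $a_2=B^{-1}\partial_nP_c[F(n,E_X)]\,P_s$.
\end{enumerate}
\end{thm}

\noindent\emph{Remark.} This contains the model reduction theorem of
\cite[Section~6]{S}. That theorem is stated for $k>2$, sufficiently small
$\delta$ and a cylinder $\cN$, with $\nu\in C^{k-2}$ and any rate less than
$\xi$ in (iii). Its statement, like ours, fixes $\eps_0$ before $\Upsilon$,
although the proof there decreases $\eps_0$ once $\Upsilon$ and the rate are
given. Lemma~\ref{lem:energy} serves only to obtain the stated order of the
quantifiers.

\begin{proof}
We write $x$ for $E_c$ and fix $\eta$ with $\delta<\eta<\xi/(k+1)$.

\step{Choice of basis and cut-off}
The matrix $Q(n)=\int_0^\infty e^{-t(H_c+\delta)^*}e^{-t(H_c+\delta)}dt$ is
positive definite, is smooth in $n$, and solves
$Q(H_c+\delta)+(H_c+\delta)^*Q=I$. In the basis $BQ^{-1/2}$ we therefore have
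\begin{equation}\label{range}
  \re x^*H_c(n)x\ge-\delta\|x\|^2 .
\end{equation}
We work in this basis, in which $\cN$ is another compact set. A map $\nu$
found in the new basis becomes $\nu(Q^{1/2}E_c,n,\eps)Q^{1/2}$ in the old one.
This preserves the assertions, because \eqref{red} will be derived from
\eqref{proj}, which holds in every basis.

Choose an open set $O=\{\|x\|<R\}\times U'$ containing $\cN$, with $U'$
relatively compact in $U$. Multiply $B$, $\tilde P_c$, $H_c$, $K$ and $F$ by a
function in $C_c^\infty(U;[0,1])$ that equals $1$ on $U'$, and keep their
names. They are unchanged for $n\in U'$, and \eqref{Kdecay} and \eqref{range}
now hold for all $n\in\R^m$.

To obtain smoothness in $\eps$ along with everything else, put
\[
  y=(x,n,\sigma)\in\cY=\C^q\times\R^m\times\R,\qquad \eps=\eps_1\tanh\sigma,
\]
where $\eps_1\in(0,1]$ will be chosen below. Thus $\eps$ is a function on
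$\cY$ with $\|\eps\|_{k+1}=O(\eps_1)$. We say that $y$ lies in $O$ or $\cN$ if
$(x,n)$ does. By \eqref{proj}, a solution of \eqref{sys} with $n\in U'$
satisfies
\begin{equation}\label{V}
  \dot y=V(y,E):=\bigl(H_c(n)x+\eps\,\partial_n\tilde P_c(n)[F(n,E)]E,\
  \eps F(n,E),\ 0\bigr).
\end{equation}

Let $\chi(x)=\chi_0(\mu\log(1+\|x\|^2))$, where
$\chi_0\in C_c^\infty(\R;[0,1])$ equals $1$ near $0$. For small $\mu>0$ we have
$\chi=1$ on $\{\|x\|<R\}$, and $\|x\|\,\|D\chi(x)\|\le2\mu\max|\chi_0'|$. Give
$\cY$ the Euclidean norm
$|\zeta|^2=\omega^2\|\zeta_x\|^2+\|\zeta_n\|^2+\zeta_\sigma^2$. By
\eqref{range}, the field $f_0(y)=(\chi(x)H_c(n)x,0,0)$ satisfies
\[
  \langle Df_0\,\zeta,\zeta\rangle
  \ge-(\delta+C\mu)\omega^2\|\zeta_x\|^2-C_\mu\omega^2\|\zeta_x\|\|\zeta_n\|
  \ge-(\delta+C\mu+C_\mu\omega)|\zeta|^2 .
\]
We fix first $\mu$ and then $\omega>0$ so small that
$\delta+C\mu+C_\mu\omega<\eta$.

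\step{The fixed point problem}
For $j\ge1$ let $\cU_j$ be the set of $C^j$ maps
$u=(w,w_1):\cY\to X\times\cL(\R^m;X)$ with $\|\eps u\|_j\le1$. Given
$u\in\cU_1$, define
\begin{equation}\label{fg}
  W=B(n)x+\eps w,\qquad f=\chi\,V(y,W),\qquad
  g=-\chi\,\bigl(\partial_nB[F]\,x+\eps w_1[F]\bigr),
\end{equation}
where $F=F(n,W)$. With $\Phi_t$ the flow of $f$, put
\begin{equation}\label{fix}
  (\cT u)(y)=\Bigl(\int_0^\infty K(n;t)\,g(\Phi_{-t}y)\,dt,\
  \int_0^\infty\partial_nK(n;t)\,g(\Phi_{-t}y)\,dt\Bigr).
\end{equation}
In both kernels $n$ is the component of the base point $y$.

The maps $f$ and $g$ vanish for $(x,n)$ outside a fixed compact set, and they
involve $u$ only through $\eps u$. Hence, for $j\le k+1$ and
$u,\tilde u\in\cU_j$,
\[
  \|g\|_j\le C,\qquad\|f-f_0\|_j\le C\eps_1,\qquad
  \|f-\tilde f\|_0+\|g-\tilde g\|_0\le C\eps_1\|u-\tilde u\|_0 .
\]
Throughout this step $C$ is independent of $\eps_1$, $u$ and $\tilde u$. For
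small $\eps_1$ every such $f$ satisfies \eqref{mono}. Lemmas~\ref{lem:K}
and~\ref{lem:flow} then justify differentiation under the integral and give
\begin{align*}
  \|\cT u\|_{k+1}&\le C\int_0^\infty e^{-\xi t}e^{(k+1)\eta t}dt\le C
   &&(u\in\cU_{k+1}),\\
  \|\cT u-\cT\tilde u\|_0&\le C\int_0^\infty e^{-\xi t}
   \bigl(\|g-\tilde g\|_0+e^{\eta t}\|f-\tilde f\|_0\bigr)dt
   \le C\eps_1\|u-\tilde u\|_0&&(u,\tilde u\in\cU_1).
\end{align*}
Fix $\eps_1$ so small that $\|\eps\cT u\|_{k+1}\le1$ in the first line and
$C\eps_1\le\frac12$ in the second. The iterates $\cT^\ell0$ are then bounded in
$C^{k+1}$ and converge uniformly. Taylor's formula gives
$\|Dv\|_0\le2s^{-1}\|v\|_0+s\|D^2v\|_0$ for any $C^2$ map $v$ on $\cY$ and all
$s>0$. Applying this successively to the differences of the iterates and to
their derivatives shows that the iterates converge in $C^k$. The limit $u$ lies
in $\cU_k$, and $\cT u=u$ by the second line. From now on
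$w,w_1,W,f,g,\Phi$ belong to this fixed point.

\step{Invariance}
Let $y\in O$. By \eqref{fix} we have $P_c(n)w=0$, so that $\tilde P_c(n)W=x$.
Put $\gamma(t)=g(\Phi_{-t}y)$, and let dots denote derivatives along $\Phi$ at
$y$. If $n(s)$ is the density component of $\Phi_sy$, then
\[
  w(\Phi_sy)=\int_0^\infty K(n(s);t)\,\gamma(t-s)\,dt .
\]
We differentiate at $s=0$ and use \eqref{parts}. This gives $w\in D(A)$ and
\[
  \dot w=\eps w_1[F]+H(n)w+P_s(n)g .
\]
By the definition of $g$, it follows that
\[
  \dot W-H(n)W
  =B(\dot x-H_cx)+\eps\bigl(\partial_nB[F]x+\eps w_1[F]+P_sg\bigr)
  =B(\dot x-H_cx)-\eps P_cg .
\]
This vector lies in $X_c(n)$. On the other hand, differentiating
$\tilde P_cW=x$ and using $\dot y=V(y,W)$ gives
$\tilde P_c\dot W=H_cx=\tilde P_cH(n)W$. So the vector is zero:
\begin{equation}\label{inv}
  DW(y)f(y)=H(n)W(y)\qquad(y\in O).
\end{equation}
Thus each orbit of $\Phi$ lifts to a classical solution $(W(y(t)),n(t))$ of
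\eqref{sys} for as long as it stays in $O$. By uniqueness, this lift is the
solution $S$ with the same initial value. While that solution is in
$\cR^{-1}\cN$, the orbit is in the compact set $\cN$ and cannot leave $O$. This
proves (i) with $E_X=W$.

\step{Factorization of the graph and the reduced flow}
If $u(e^{i\varphi}x,n,\sigma)=e^{i\varphi}u(x,n,\sigma)$ for all $\varphi$,
then $\cT u$ has the same property. Hence so does the fixed point. Suppressing
$n$ and $\sigma$, we obtain $Dw(x)(ix)=iw(x)$. Let
\[
  \partial w(x)\zeta=\tfrac12\bigl(Dw(x)\zeta-iDw(x)(i\zeta)\bigr)
\]
be the complex-linear part of the real derivative. It satisfies
$\partial w(e^{i\varphi}x)=\partial w(x)$ and
\[
  2s\,\partial w(sx)\,x=Dw(sx)(sx)+w(sx)=\frac d{ds}\bigl(s\,w(sx)\bigr).
\]
Consequently
\[
  w(x)=\nu(x)x\qquad\text{with}\qquad\nu(x)=\int_0^12s\,\partial w(sx)\,ds .
\]
As $\sigma$ is a smooth function of $\eps\in(-\eps_1,\eps_1)$, this proves
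(ii). Differentiating $\tilde P_cB=I$ and $P_c=B\tilde P_c$ gives
$\partial_n\tilde P_c[F]B=a_1$ and $\partial_n\tilde P_c[F]P_s=a_2$. Inserting
$E=[B+\eps\nu]x$ into \eqref{proj} now yields \eqref{red}, and (iv) follows.

\step{Decay of the distance to $\cC$}
Consider a solution of \eqref{sys} with $\|E(0)\|\le b$ that stays in
$\cR^{-1}\cN$ on a time interval $I$ starting at $0$. Let $y(t)$ be its
projection, and put
\[
  v=E-W(y),\qquad r=\dot y-f(y)=V(y,E)-V(y,W(y)).
\]
Then $P_c(n)v=0$, and $\|v(0)\|\le b_1$ for some $b_1>0$ depending only on
$b$. By \eqref{inv}, $v$ is a mild solution of $\dot v=H(n)v-DW(y)r$. We apply
\eqref{voc} with the density frozen at the \emph{final} time, $n_*=n(t)$, and
multiply by $P_s(n(t))$:
\[
  v(t)=K(n(t);t)v(0)+\int_0^tK(n(t);t-s)
  \bigl\{[J(n(s))-J(n(t))]v(s)-DW(y(s))r(s)\bigr\}\,ds .
\]
Let $C_0$ and $\xi'$ be as in \eqref{Kdecay}, and let $C_b$ denote constants
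that depend on $b$ but not on $\eps$. As long as $\|v\|\le3C_0b_1$, the field
$E$ is bounded, so that $\|\dot n\|\le C_b\eps$ and $|r|\le C_b\eps\|v\|$.
Therefore
\[
  e^{\xi t}\|v(t)\|\le C_0b_1+C_b\eps\int_0^t
  e^{-(\xi'-\xi)(t-s)}(1+t-s)\,e^{\xi s}\|v(s)\|\,ds .
\]
If $\eps$ is less than a suitable $\eps(b)\in(0,\eps_1)$, the last term is at
most half of $\sup_{s\le t}e^{\xi s}\|v(s)\|$. This supremum is then at most
$2C_0b_1$. By continuity the bound $3C_0b_1$ is never reached, and
\begin{equation}\label{decay}
  \|v(t)\|+|r(t)|\le C_be^{-\xi t}\qquad(t\in I,\ 0\le\eps<\eps(b)).
\end{equation}
We define $\eps_0=\eps(b_0)$, where $b_0$ is given by Lemma~\ref{lem:energy}
for the set of densities occurring in $\cN$.

\step{Asymptotic phase}
Let $\eps\in[0,\eps_0)$, let $b$ bound $\|E\|$ on $\Upsilon$, and put
$t_0=b^2+1/\eps(b)$. For an initial value in $\Upsilon$, let $I$ be the
interval of all $t\ge0$ such that the solution stays in $\Upsilon$ on $[0,t]$.
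We will choose $t_c\ge t_0$ independently of the initial value. Assertion
(iii) is vacuous if $t_c\notin I$, so we may assume $t_c\in I$.

If $\eps<\eps(b)$, we use \eqref{decay} directly. Otherwise
Lemma~\ref{lem:energy} provides a time in $[0,t_0]$ at which $\|E\|\le b_0$,
and we use \eqref{decay} from that time on. In both cases
\[
  \|v(t)\|+|r(t)|\le M_1e^{-\xi t}\qquad(t\in I,\ t\ge t_0),
\]
with $M_1$ depending only on $b$. Since
$\frac d{ds}\Phi_{t-s}(y(s))=D\Phi_{t-s}(y(s))\,r(s)$, Lemma~\ref{lem:flow}
gives, for $t_0\le t\le\tau\in I$,
\[
  |\Phi_{t-\tau}(y(\tau))-y(t)|\le M_1\int_t^\tau e^{\eta(s-t)}e^{-\xi s}ds
  \le M_2e^{-\xi t},\qquad M_2=\frac{M_1}{\xi-\eta}.
\]
Choose $t_c\ge t_0$ so that $M_2e^{-\xi t_c}$ is less than the distance from
$\cR\Upsilon$ to $\partial\cN$. Take $\tau_\ell\in I$ tending to $\sup I$, and
equal to $\sup I$ if that belongs to $I$. The points
$\Phi_{t_c-\tau_\ell}(y(\tau_\ell))$ are bounded, so they have a limit point
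$y_*$. It satisfies
\[
  |\Phi_t(y_*)-y(t+t_c)|\le M_2e^{-\xi(t+t_c)}\qquad(t\ge0,\ t+t_c\in I).
\]
By the choice of $t_c$, the segment between these two points lies in $\cN$,
where $DW$ is bounded. Hence the orbit of $y_*$ lifts to a solution in $\cC$
for these $t$, and
\[
  \|E(t+t_c)-W(\Phi_ty_*)\|\le\|v(t+t_c)\|+C\,|y(t+t_c)-\Phi_t(y_*)| .
\]
This proves (iii), with $(E_c,n_c)$ the first two components of $y_*$.
\end{proof}

\section{Applications and conclusions}\label{sec:out}

\paragraph{Mode approximation}
Setting $\nu=0$ in \eqref{red} changes the right-hand side by $O(\eps^2)$ and
gives the mode approximation. Formula \eqref{fix} also provides the leading
correction. For a single mode ($q=1$), at a density where $H_c(n)=\lambda$ is
imaginary, it reads
\[
  \nu(E_c,n,0)=\bigl(H(n)|_{\ker P_c(n)}-\lambda\bigr)^{-1}
  P_s(n)\,\partial_nB[F(n,B(n)E_c)] .
\]

\paragraph{Other systems of the same form}
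Apart from Lemma~\ref{lem:energy}, the proof uses only (H1) and (H2).
Theorem~\ref{thm} therefore holds for every system with these two properties,
provided that in (iii) $\eps_0$ may depend on a bound for $\Upsilon$. This
includes delay equations of Lang--Kobayashi type, posed in
$\C\times L^2([-1,0];\C)$, when $n$ enters only the undelayed terms.

In this generality the proviso cannot be dropped, as a variant of the
Markus--Yamabe example \cite{MY} shows. Let $E=(x,v)\in\C\times\C^2$ and
$n\in\R^2$, write $n^\perp=(-n_2,n_1)$, and consider
\[
  \dot x=0,\qquad\dot v=-v-2(n^\perp\cdot v)\,n,\qquad
  \dot n=\eps\|v\|^2n^\perp .
\]
For every fixed $n$ the equation for $v$ has the double eigenvalue $-1$.
Nevertheless $x=0$, $n=(\cos t,\sin t)$, $v=(2\eps)^{-1/2}(n-n^\perp)$ is a
periodic solution that stays far from $\cC$. In the laser, the energy balance
excludes such orbits.

\end{document}
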